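\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathfrak H}
\newcommand{\BB}{\mathfrak B}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The $k^4$ law for the Vlasov--Poisson system]
{The Zel'dovich--Peebles $k^4$ law for the Vlasov--Poisson system with stationary random data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Vlasov--Poisson system on the whole space, with a uniform
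background and non-decaying random data whose density spectrum behaves like
$|k|^n$ at the origin. As long as the solutions remain uniformly regular, we
prove the prediction of Zel'dovich and Peebles. For $n<4$ the large-scale density
follows linear theory. For $n>4$ the spectrum is asymptotic to $c(t)|k|^4$, with
$c(t)>0$ at every positive time. In both cases the spatial averages are
asymptotically normal, with a rate in total variation. We also show that under
long-range dependence the index $n$ alone does not decide the matter: in dimension
three, linear theory can fail for every $n>1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Vlasov--Poisson system
\begin{equation}\label{VP}
\begin{gathered}
\partial_tf+v\cdot\nabla_xf+\gamma(t)F\cdot\nabla_vf=0,\\
\Div F=1-\rho,\qquad \curl F=0,\qquad \rho=\int_{\R^d}f\,dv,
\end{gathered}
\end{equation}
on $[0,T]\times\R^d\times\R^d$, which describes collisionless matter of mean
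density one filling the whole space. The coupling $\gamma$ is continuous on
$[0,T)$ and integrable. A plasma corresponds to $\gamma=-1$. Newtonian gravity in
a universe with scale factor $a(\tau)$ corresponds to $\gamma=\mathrm{const}\cdot
a>0$, in comoving coordinates and with $dt=a^{-2}d\tau$. If $a$ grows
exponentially, the entire future is one such interval $[0,T)$.

We call a solution \emph{regular} if $f$ and $F$ are continuous in $t$ with
values in $L^\infty$ and bounded in $W^{2,\infty}$, if $f$ vanishes for large
$|v|$, and if $F(t)$ has mean zero. The last condition means that the averages of
$F(t)$ over $\{|x|\le r\}$ tend to zero as $r\to\infty$. It fixes the frame of
reference.

Suppose that the initial density is random, with power spectrum $P(k,0)$ of order
$|k|^n$ as $k\to0$. Linear theory multiplies the long waves by a solution $A$ of
\begin{equation}\label{growth}
A''=\gamma A,\qquad A(0)=1,\qquad A'(0)=\lambda,
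\end{equation}
where $\lambda$ is determined by the initial velocities. Much of cosmology relies
on this remaining true after the short waves have become nonlinear. Zel'dovich
\cite{Zel} and Peebles \cite{Pee74}, \cite[\S28]{Pee80} predicted that, as $k\to0$,
\begin{enumerate}
\item if $n<4$, then $P(k,t)\sim A(t)^2P(k,0)$;
\item if $n>4$, then $P(k,t)\sim c(t)|k|^4$ with $c(t)>0$.
\end{enumerate}
By conservation of mass and momentum, the nonlinear correction to the density is
a double divergence of a stress. The exponent $4$ follows if this stress looks
like a nonzero white noise on large scales. That is the unproved step. The force
has infinite range, so it is not clear that the stress decorrelates, and its
fluctuations might also cancel. Boundedness of the stress gives (1) only for
$n<4-d$, that is, for $n<1$ in physical space.

We use the following initial data. Let $G$ be a centered stationary Gaussian
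field on $\R^d$ with continuous paths, covariance $\CC$ and spectral density
$\widehat\CC$. Fix $\beta>0$ with $\beta\ne d$, put $b=\beta\wedge d$, and assume
that $\widehat\CC$ is bounded away from zero on bounded sets and that
\begin{equation}\label{cov}
|\CC(x)|\le C(1+|x|)^{-\beta},\qquad
\widehat\CC(k)\ge c|k|^{b-d}\quad\text{for }|k|\le1 .
\end{equation}
An example is $\CC(x)=(1+|x|^2)^{-\beta/2}$. Let $\Phi:\R\to[-1,1]$ be of class
$C^2$, with $\Phi'>0$ and with $\Phi',\Phi''$ bounded. Given $\alpha>1$,
$\varepsilon>0$ and $\lambda\in\R$, set $\theta=\Phi(G)$ and
\begin{equation}\label{data}
\begin{gathered}
\psi=\varepsilon\nabla(-\Delta)^{\frac\alpha2-1}e^{\Delta}\theta,\\
f(0,x,v)=f_*(x,v)-\mu(v)\Div\psi(x)-\lambda\nabla\mu(v)\cdot\psi(x).
\end{gathered}
\end{equation}
Here $\mu$ is a smooth radial probability density with compact support. The
deterministic background $f_*$ is smooth, periodic in $x$, compactly supported in
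$v$, and has mean density one. The homogeneous case is $f_*=\mu$, and a general
$f_*$ gives a continuum version of the perturbed lattices used in simulations.
The random part of the initial density is
$\varepsilon(-\Delta)^{\alpha/2}e^\Delta\theta$, and its spectral index is
\[
n=2\alpha+b-d .
\]

Let $\BB$ be the set of Borel functions $\theta:\R^d\to[-1,1]$. We work on a time
interval on which the following holds.
\begin{itemize}
\item[(H)] For each $\theta\in\BB$ there is a regular solution on $[0,T]$ with
data \eqref{data}. Its $W^{2,\infty}$ norms and its velocity support are bounded
uniformly in $\theta$.
\end{itemize}
These bounds may be arbitrarily large. In Proposition \ref{prop:exist} we prove
(H) in three situations: for any $\varepsilon$ if $T$ is small; for any $T$ on
which the periodic solution issued from $f_*$ is smooth, if $\varepsilon$ is
small; and for all $\varepsilon$ and $T$ if $d=1$. For $d=3$, nonnegative
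periodic classical solutions are global, both for plasmas \cite{BR} and in
expanding universes \cite{RR}. The second situation therefore allows long times
and strongly nonlinear small scales. We do not prove (H) for arbitrary
$\varepsilon$ and $T$ when $d\ge2$.

Fix a real Schwartz function $\varphi\not\equiv0$, put
$\varphi_R=R^{-d}\varphi(\cdot/R)$, and define
\[
X_R(t)=\int_{\R^d}\big(\rho(t,x)-\E[\rho(t,x)]\big)\varphi_R(x)\,dx,
\qquad \sigma_R^2(t)=\Var X_R(t).
\]
We write $Z$ for a standard normal variable and $d_{\rm TV}$ for the total
variation distance. The first theorem establishes linear growth.

\begin{theorem}\label{thm1}
Assume {\rm(H)}. For all large $R$ and all $t\in[0,T]$,
\begin{equation}\label{main}
\sigma_R(0)\asymp R^{-\frac{n+d}2},\qquad
\big\|X_R(t)-A(t)X_R(0)\big\|_{L^2(\Omega)}\le CR^{-2-\frac b2}.
\end{equation}
If $\alpha<2$, then $\sigma_R(t)/\sigma_R(0)=|A(t)|+O(R^{\alpha-2})$. If in
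addition $A(t)\ne0$, then
\[
d_{\rm TV}\big(X_R(t)/\sigma_R(t),Z\big)\le CR^{-b/2}.
\]
\end{theorem}

For short-range $G$, that is for $\beta>d$, the condition $\alpha<2$ is exactly
$n<4$. As $\alpha\in(1,2)$ and $\beta$ vary, the theorem covers every index
$n\in(2-d,4)$. The second theorem treats $\alpha>2$, where the nonlinear term
dominates.

\begin{theorem}\label{thm2}
Assume {\rm(H)}, and suppose that $f_*=\mu$, that $\gamma>0$, that $\CC$ is
radial and that $\alpha>2$.
\begin{itemize}
\item[(i)] Let $d\ge2$ and $\beta>d$, so that $n>4$. For every $t\in(0,T]$ the
stationary field $\rho(t,\cdot)$ has a continuous spectral density, and
\[
P(k,t)=c(t)|k|^4+o(|k|^4)\quad\text{as }k\to0,\qquad c(t)>0 .
\]
\item[(ii)] Let $d=3$ and $\beta<3$. For every small $t>0$ there is $\zeta\in\R$
such that, with $\Phi(\cdot+\zeta)$ in place of $\Phi$, we have
$\sigma_R(t)\asymp R^{-2-\beta/2}$. In particular
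$\sigma_R(t)/\sigma_R(0)\to\infty$.
\end{itemize}
In both cases $d_{\rm TV}(X_R(t)/\sigma_R(t),Z)\le CR^{-b/2}$ for large $R$.
\end{theorem}

The parameters in (ii) give every $n>1$. So in dimension three the elementary
threshold $n=1$ cannot be improved from the initial spectrum alone. The threshold
$n=4$ also reflects the dependence structure of the data.

The proofs rest on a pointwise bound for the response of the stress to a change
of $\theta$ (Lemma \ref{lem:response}). We compute the short waves of the force
from the Poisson equation and the long waves from the conservation laws. This
replaces the Coulomb kernel by integrable kernels, in the way that Serfati's
identity does for the planar Euler equations \cite{Ser,AKLN}. The bound controls
the first two Malliavin derivatives of $X_R(t)$, and Stein's method then gives
the normal approximation. To prove $c(t)>0$ we insert a large patch of a plane
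wave into the data. In a plane wave the mean transverse kinetic stress is
conserved, while the transverse gravitational stress has a sign. Hence the patch
changes the total stress whatever its surroundings.

Predictions (1) and (2) have been derived by formal expansions (see \cite{Pad})
and tested numerically, for instance in \cite{BJGS} for $d=3$ and in \cite{GJS}
for $d=1$. They are built into the effective field theory of large-scale
structure \cite{BNSZ}. We know of no earlier proof for the nonlinear equation.
The papers \cite{CCMP,Jab} on Vlasov equations with infinite mass deal with
existence. On the probabilistic side we use the Malliavin--Stein bound of Nourdin
and Peccati \cite{NP}, in the form stated in \cite{HNV,DNZ}, where it is combined
with pointwise bounds on the Malliavin derivative to treat spatial averages of
stochastic heat and wave equations. Its second-order version is due to Chatterjee
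\cite{Cha} and to Nourdin, Peccati and Reinert \cite{NPR}.

Section \ref{sec:prel} collects the deterministic and Gaussian tools. Theorems
\ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:1} and \ref{sec:2}. The
appendix contains the proofs of Lemma \ref{lem:response} and Proposition
\ref{prop:exist}.

The positive constants $C,c$ may depend on all the fixed objects above, but not
on $R$ or on elements of $\BB$. Repeated indices are summed, and
$B:B'=B_{ij}B'_{ij}$.

\section{Preliminaries}\label{sec:prel}

Put $\kappa=(\alpha-1)\wedge1$, $\omega(x)=(1+|x|)^{-d-\kappa}$ and
$\omega_R=R^{-d}\omega(\cdot/R)$. For $R\ge1$,
\begin{equation}\label{weight}
\omega(x+y)\le(1+|y|)^{d+\kappa}\omega(x),\qquad \omega*\omega_R\le C\omega_R .
\end{equation}
The second inequality is clear for $|x|\le R$. For $|x|>R$, split the convolution
at $|y|=|x|/2$ and use $\omega(x)\le C\omega_R(x)$.

\subsection{The stress and the force}

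Let $p_s$ be the kernel of $e^{s\Delta}$, and set
\[
K=\int_0^1\nabla p_s\,ds,\qquad
N_{ij}=\int_1^\infty\nabla\partial_i\partial_jp_s\,ds .
\]
The function $|K|$ is integrable against any polynomial weight. The kernels
$N_{ij}$, the kernel of the map $\theta\mapsto\psi$, and all their derivatives
are $O(\omega)$. All these kernels are curl-free and have integral zero. For
bounded $g$,
\begin{equation}\label{divs}
\Div(K*g)=(e^\Delta-1)g,\qquad \Div(N_{ij}*g)=-e^\Delta\partial_i\partial_jg .
\end{equation}

Let $\Gamma(\cdot,s)$ solve $\partial_t^2\Gamma=\gamma\Gamma$ with
$\Gamma(s,s)=0$ and $\partial_t\Gamma(s,s)=1$. If $\gamma>0$, then
$\Gamma(t,s)>0$ for $t>s$. Define $j=\int vf\,dv$, $\Pi=\int v\otimes v\,f\,dv$ and
\[
S=\Pi+\gamma\Big(F\otimes F-\tfrac12|F|^2I\Big),\qquad
M(t)=\int_0^t\Gamma(t,s)S(s)\,ds .
\]
Let $F_*(t)$ be the periodic curl-free field of mean zero that solves
$\partial_t^2F_*=\gamma F_*$, with $\Div F_*(0)=1-\int f_*\,dv$ and
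$\Div\partial_tF_*(0)=\Div\int vf_*\,dv$. It is deterministic, and it vanishes if
$f_*=\mu$. Put $F^{\rm lin}(t)=A(t)\psi+F_*(t)$.

\begin{lemma}\label{lem:identity}
A regular solution with data \eqref{data} satisfies
\begin{align}
\rho-1&=-\Div F^{\rm lin}+\partial_i\partial_jM_{ij},\label{rho}\\
F&=K*\rho+e^\Delta F^{\rm lin}+N_{ij}*M_{ij}.\label{force}
\end{align}
\end{lemma}

\begin{proof}
Since $F$ is curl-free, $\Div(F\otimes F-\frac12|F|^2I)=F\Div F$. The
conservation laws $\partial_t\rho=-\Div j$ and
$\partial_tj=-\Div\Pi+\gamma\rho F$ therefore give
\[
\partial_t^2\rho=\gamma(\rho-1)+\partial_i\partial_jS_{ij}
\]
in the sense of distributions. The parts of $\rho(0)$ and $j(0)$ that involve
$\psi$ are $-\Div\psi$ and $\lambda\psi$, so Duhamel's formula yields
\eqref{rho}. By \eqref{divs} and \eqref{rho}, the difference of the two sides of
\eqref{force} is divergence-free. It is also bounded, curl-free and of mean zero,
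so it vanishes by Liouville's theorem.
\end{proof}

We write $M^\theta$ to show the dependence on $\theta\in\BB$. The next two
results are proved in the appendix.

\begin{lemma}\label{lem:response}
Assume {\rm(H)}. Regular solutions are unique, and for all $t\le T$ and $x\in\R^d$,
\begin{align}
|M^{\theta+\eta}-M^\theta|(t,x)&\le C(\omega*|\eta|)(x)
&&\text{if }\theta,\theta+\eta\in\BB,\label{first}\\
|M^{\theta+\eta}+M^{\theta-\eta}-2M^\theta|(t,x)&\le C(\omega*\eta^2)(x)
&&\text{if }\theta\pm\eta\in\BB.\label{second}
\end{align}
\end{lemma}

\begin{proposition}\label{prop:exist}
Hypothesis {\rm(H)} holds in each of the following cases.
\begin{itemize}
\item[(a)] $\int_0^T(1+|\gamma|)\,ds$ is at most a positive constant depending
only on $d,f_*,\mu,\alpha,\varepsilon,\lambda$.
\item[(b)] The data $f_*$ have a regular solution on $[0,T]$ that is bounded in
$W^{3,\infty}$, and $\varepsilon$ is small enough.
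\item[(c)] $d=1$.
\end{itemize}
\end{proposition}

\subsection{Malliavin calculus}

Our reference for this subsection is \cite{NP}. Let $\HH$ be the Cameron--Martin
space of $G$, with norm
$\|h\|_\HH^2=(2\pi)^{-d}\int|\hat h|^2/\widehat\CC$. It has the reproducing
property $h(y)=\langle h,\CC(\cdot-y)\rangle_\HH$, and $G(y)=W(\CC(\cdot-y))$ for
an isonormal process $W$ over $\HH$. Let $D$ be the Malliavin derivative,
$\delta$ its adjoint and $P_\tau$ the Ornstein--Uhlenbeck semigroup. For
$Y,Y'\in\mathbb D^{1,2}$, put $v_Y=\int_0^\infty e^{-\tau}P_\tau DY\,d\tau$. Then
\begin{equation}\label{repr}
Y-\E Y=\delta(v_Y),\qquad \Cov(Y,Y')=\E\langle DY,v_{Y'}\rangle_\HH,
\end{equation}
and $\Var Y\le\E\|DY\|_\HH^2$.

Let $Y\in\mathbb D^{2,2}$ and let $a_q$ be the variance of its $q$th chaos. The
inequality $(\sum qa_q)^2\le\sum a_q\sum q^2a_q$ reads
\begin{equation}\label{reverse}
\big(\E\|DY\|_\HH^2\big)^2\le
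\Var Y\,\big(\E\|DY\|_\HH^2+\E\|D^2Y\|_{\rm HS}^2\big).
\end{equation}
For $h\in\HH$ we have $Y(G+h)-Y(G)=\int_0^1\langle DY(G+sh),h\rangle_\HH\,ds$.
The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{CM}
\big(\E|Y(G+h)-Y(G)|\big)^2\le e^{\|h\|_\HH^2}\,\E\langle DY,h\rangle_\HH^2 .
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $R\ge1$. Suppose that $\Lambda:\BB\to\R$ satisfies, whenever its arguments
lie in $\BB$,
\begin{equation}\label{adm}
\begin{gathered}
|\Lambda(\theta+\eta)-\Lambda(\theta)|\le C\int\omega_R|\eta|,\\
|\Lambda(\theta+\eta)+\Lambda(\theta-\eta)-2\Lambda(\theta)|\le C\int\omega_R\,\eta^2 .
\end{gathered}
\end{equation}
Then $Y=\Lambda(\Phi(G))$ is in $\mathbb D^{2,2}$. Almost surely, for all $h\in\HH$,
\begin{equation}\label{dir}
|\langle DY,h\rangle_\HH|\le C\int\omega_R|h|,\qquad
|D^2Y(h,h)|\le C\int\omega_Rh^2,
\end{equation}
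and
\begin{equation}\label{norms}
\|DY\|_\HH^2+\|D^2Y\|_{\rm op}+\|D^2Y\|_{\rm HS}^2\le CR^{-b}.
\end{equation}
\end{lemma}

\begin{proof}
For functions $g$ and $h$, the half-difference of $\Phi(g\pm h)$ is $O(|h|)$, and
their average is $\Phi(g)+O(h^2)$. So the first and second differences of
$g\mapsto\Lambda(\Phi(g))$ in the direction $h$ are bounded by the right-hand
sides in \eqref{dir}.

Let $(h_i)$ be an orthonormal basis of $\HH$, and put
$Y_N=\Lambda(\Phi(\sum_{i\le N}W(h_i)h_i))$. By \eqref{adm}, $Y_N\to Y$ in
$L^2(\Omega)$. Each $Y_N$ is a $C^{1,1}$ function of $N$ Gaussian variables, and
it satisfies \eqref{dir} on the span of $h_1,\dots,h_N$. The Schur test for the
kernel $\sqrt{\omega_R(x)}\,\CC(x-y)\sqrt{\omega_R(y)}$ gives
\[
\int\omega_Rh^2\le\big\||\CC|*\omega_R\big\|_\infty\|h\|_\HH^2
\le CR^{-b}\|h\|_\HH^2 ,
\]
where we used \eqref{cov} separately for $|x-y|\le R$ and $|x-y|>R$. Since
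$\int\omega_R=\int\omega$, this bounds the first two terms of \eqref{norms} for
$Y_N$. For any orthonormal family $(e_i)$ we have $\sum_ie_i(x)^2\le\CC(0)$.
Taking the eigenvectors of $D^2Y_N$, we see that its trace norm is at most $C$.
Together with the operator norm, this bounds the third term. Thus $(Y_N)$ is
bounded in $\mathbb D^{2,2}$, and all the bounds pass to the weak limit.
\end{proof}

\subsection{Stein's method}

Let $Y\in\mathbb D^{1,2}$ have variance $\sigma^2>0$, and suppose that
$Y-\E Y=\delta(v)$. Then (see \cite{NP} and \cite[Proposition 2.4]{DNZ})
\[
d_{\rm TV}\big((Y-\E Y)/\sigma,Z\big)\le
2\sigma^{-2}\sqrt{\Var\langle DY,v\rangle_\HH}.
\]
Suppose that $\|DY\|_\HH\le L_1$ and $\|D^2Y\|_{\rm op}\le L_2$ almost surely, and
take $v=v_Y$. By Mehler's formula, $\|v\|_\HH\le L_1$ and
$\|Dv\|_{\rm op}\le L_2/2$. So the derivative of $\langle DY,v\rangle_\HH$ has
norm at most $\frac32L_1L_2$, and the Poincar\'e inequality gives the following
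case of the bounds in \cite{Cha,NPR}:
\begin{equation}\label{stein}
d_{\rm TV}\big((Y-\E Y)/\sigma,Z\big)\le3L_1L_2\,\sigma^{-2}.
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec:1}

Fix $t\in[0,T]$. With $\theta=\Phi(G)$, define
\[
U_R=\varepsilon R^\alpha\int\theta\,(-\Delta)^{\alpha/2}e^\Delta\varphi_R\,dx,
\qquad
Y_R=R^2\int M^\theta(t):\nabla^2\varphi_R\,dx .
\]
By \eqref{rho},
\begin{equation}\label{split}
X_R(0)=R^{-\alpha}(U_R-\E U_R),\qquad
X_R(t)=A(t)X_R(0)+R^{-2}(Y_R-\E Y_R).
\end{equation}

\medskip\noindent{\it Step 1: upper bounds.}
We have $|(-\Delta)^{\alpha/2}\varphi|\le C(1+|x|)^{-d-\alpha}\le C\omega$ and
$p_1\le C\omega$. So \eqref{weight} gives
\[
R^\alpha|(-\Delta)^{\alpha/2}e^\Delta\varphi_R|+R^2|\nabla^2\varphi_R|\le C\omega_R .
\]
Hence $U_R$, as a function of $\theta$, satisfies \eqref{adm}. So does $Y_R$, by
Lemma \ref{lem:response} and \eqref{weight}. Both therefore satisfy
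\eqref{norms}, and
\begin{equation}\label{upper}
\Var U_R+\Var Y_R\le CR^{-b}.
\end{equation}
This proves the second estimate in \eqref{main}, and also
$\sigma_R^2(0)\le CR^{-2\alpha-b}$.

\medskip\noindent{\it Step 2: the initial variance.}
The first chaos of $\Phi(G(x))$ is $\E[\Phi'(G(0))]\,G(x)$, and $\Phi'>0$.
Keeping only this chaos and using \eqref{cov}, we get for large $R$
\[
\sigma_R^2(0)\ge c\int_{|k|\le1}|k|^{2\alpha+b-d}\,|\hat\varphi(Rk)|^2\,dk
\ge cR^{-2\alpha-b}.
\]
Since $2\alpha+b=n+d$, this completes the proof of \eqref{main}. The statement
about $\sigma_R(t)/\sigma_R(0)$ follows from the triangle inequality.

\medskip\noindent{\it Step 3: normal approximation.}
Put $\bar\alpha=\alpha\wedge2$. By \eqref{split} and \eqref{norms}, we can apply
\eqref{stein} to $X_R(t)$ with $L_1=CR^{-\bar\alpha-b/2}$ and
$L_2=CR^{-\bar\alpha-b}$. For every $\alpha>1$ this gives
\begin{equation}\label{TV}
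d_{\rm TV}\big(X_R(t)/\sigma_R(t),Z\big)\le
CR^{-b/2}\,\frac{R^{-2\bar\alpha-b}}{\sigma_R^2(t)} .
\end{equation}
If $\alpha<2$ and $A(t)\neq0$, the last fraction is bounded for large $R$ by
Step 2.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec:2}

Fix $t>0$, write $M$ for $M(t)$, and put $\nu=\int v_1^2\mu\,dv$. Since
$f_*=\mu$, uniqueness implies that $\theta\mapsto M^\theta$ commutes with
translations and orthogonal transformations. If $\theta$ is constant, then
$\psi=0$, $f=\mu$ and $F=0$, so $M^\theta$ equals
\[
M^0=\nu\Big(\int_0^t\Gamma(t,s)\,ds\Big)I .
\]
In both cases we will show that
\begin{equation}\label{lower}
\Var Y_R\ge cR^{-b}\qquad\text{for large }R.
\end{equation}
Since $\alpha>2$, \eqref{split}, \eqref{upper} and \eqref{lower} give
$\sigma_R^2(t)\asymp R^{-4-b}$. The total variation bound then follows from
\eqref{TV}.

\medskip\noindent{\it Case $\beta>d\ge2$.}

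\medskip\noindent{\it Step 1: the form of the spectrum.}
Let $V_x$ be $\theta(x)$ or an entry of $M(x)$, and let $V'_x$ be another such
field. Let $\varpi$ be the finite measure $\omega\,dx$ plus the unit mass at $0$.
By Lemmas \ref{lem:response} and \ref{lem:gauss} (with $R=1$) and translation,
\[
|\langle DV_x,h\rangle_\HH|\le C(\varpi*|h|)(x).
\]
By Mehler's formula, $v_{V'_{x'}}$ obeys the same bound at $x'$. Taking
$h=\CC(\cdot-y)$ gives $|v_{V'_{x'}}(y)|\le C(\varpi*|\CC|)(x'-y)$. Then
\eqref{repr} yields
\[
|\Cov(V_x,V'_{x'})|\le C(\varpi*\varpi*|\CC|)(x-x'),
\]
which is integrable. So the stationary field $(\theta,M)$ has a bounded
continuous matrix of spectral densities. Let $\Sigma_{ijlm}$ be the block that
corresponds to $M$. By \eqref{rho}, $\rho(t)$ has a continuous spectral density
of polynomial growth, and
\[
P(k,t)=k_ik_jk_lk_m\Sigma_{ijlm}(k)+O(|k|^{2+\alpha})\qquad\text{as }k\to0 .
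\]
The law of $G$ is isotropic, so $P(\cdot,t)$ is radial. Hence
$P(k,t)=c(t)|k|^4+o(|k|^4)$ with $c(t)\ge0$, and
$R^{4+d}\sigma_R^2(t)\to c(t)\|\Delta\varphi\|_{L^2}^2$. Thus $c(t)>0$ also
follows from \eqref{lower}.

\medskip\noindent{\it Step 2: plane waves.}
Let $\theta^1(x)=\Phi(\cos x_1)$. The corresponding solution depends on $x$ only
through $x_1$, and it is $2\pi$-periodic in $x_1$. Its force is curl-free with
mean zero, so it is parallel to the first axis. Denote the average over a period
by a bar. Multiplying the Vlasov equation by $v_2^2$ and integrating in $v$, we get
\[
\partial_t\Pi_{22}+\partial_1\int v_1v_2^2f\,dv=0 .
\]
Since $\Pi(0)=\nu(1-\Div\psi)I$, it follows that $\overline{\Pi_{22}}=\nu$ at all
times. Therefore the symmetric matrix $H=\overline{M^{\theta^1}}-M^0$ satisfies
\[
H_{22}=-\frac12\int_0^t\Gamma(t,s)\gamma(s)\,\overline{|F(s)|^2}\,ds<0,
\]
because $F(0)=\psi\not\equiv0$. In particular $H\ne0$. Taking Fourier transforms,
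we see that $H:\nabla^2\varphi\not\equiv0$. Choose a ball $B$ and $c_0>0$ such
that $|H:\nabla^2\varphi|\ge2c_0$ on $B$.

\medskip\noindent{\it Step 3: a patch of plane wave.}
Let $Q=[-\pi\ell,\pi\ell]^d$ with $\ell$ a positive integer. Choose a real
Schwartz function $h$ with $\hat h$ compactly supported and
$\int|h-\mathbf 1_Q\cos x_1|\,dx\le1$. Then $h\in\HH$. For continuous $g$, put
\[
\Xi(g)=\int_{\R^d}\big(M^{\Phi(g+h)}-M^{\Phi(g)}\big)\,dx .
\]
By \eqref{first}, the integrand is bounded by the integrable function
$C\omega*|h|$.

Suppose that $\int_Q|g|\le1$. On $Q$, use \eqref{first} to compare
$M^{\Phi(g+h)}$ with $M^{\theta^1}$ and $M^{\Phi(g)}$ with $M^{\Phi(0)}=M^0$. On
$Q^c$, use the bound $C\omega*|h|$. This gives
\[
\big|\Xi(g)-|Q|H\big|\le C+C\int_Q\int_{Q^c}\omega(x-y)\,dy\,dx ,
\]
with $C$ independent of $\ell$, $g$ and $h$. The right-hand side is $o(|Q|)$ as
$\ell\to\infty$. We fix $\ell$, and with it $h$, so that
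\begin{equation}\label{gap}
|\Xi(g):\nabla^2\varphi(y)|\ge c_0|Q|\qquad
\text{whenever }y\in B\text{ and }\int_Q|g|\le1 .
\end{equation}
The event $\{\int_Q|G|\le1\}$ has positive probability, because a centered
Gaussian measure on $L^1(Q)$ charges every ball around the origin.

\medskip\noindent{\it Step 4: proof of \eqref{lower}.}
Put $h_z=h(\cdot-z)$. By translation covariance, the bound $C\omega*|h|$ and the
uniform continuity of $\nabla^2\varphi$,
\[
R^d\big(Y_R(G+h_z)-Y_R(G)\big)=\Xi\big(G(z+\cdot)\big):\nabla^2\varphi(z/R)+o(1)
\]
as $R\to\infty$, uniformly in $z$ and $G$. By \eqref{gap}, stationarity and
\eqref{CM}, we have $\E\langle DY_R,h_z\rangle_\HH^2\ge cR^{-2d}$ for $z\in RB$
and large $R$. By Plancherel's theorem, for every $v\in\HH$,
\[
\int_{\R^d}\langle v,h_z\rangle_\HH^2\,dz\le
\big\||\hat h|^2/\widehat\CC\big\|_\infty\|v\|_\HH^2\le C\|v\|_\HH^2 .
\]
Hence $\E\|DY_R\|_\HH^2\ge cR^{-d}$. Now \eqref{reverse} and \eqref{norms} give
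\eqref{lower}, since $b=d$.

\medskip\noindent{\it Case $\beta<d=3$.}

\medskip\noindent{\it Step 1: choice of $\zeta$.}
By stationarity and isotropy, $\E[M^{\Phi(G+\zeta)}(x)]=m(\zeta)I$ for a scalar
function $m$. By Lemma \ref{lem:response}, its second differences with step
$\tau$ are $O(\tau^2)$, so $m$ is of class $C^1$. As $\zeta\to\infty$,
$\Phi(G+\zeta)$ tends boundedly to a constant, so $m(\zeta)I\to M^0$ by
\eqref{first}. For $\zeta=0$,
\[
\E[\tr S(0)]=3\nu-\tfrac12\gamma(0)\,\E|\psi(0)|^2<3\nu .
\]
By continuity in time, $3m(0)<\tr M^0$ if $t$ is small. Then $m$ is not constant,
and we choose $\zeta$ with $m'(\zeta)\neq0$. After replacing $\Phi$ by
$\Phi(\cdot+\zeta)$, we have $m'(0)\ne0$.

\medskip\noindent{\it Step 2: proof of \eqref{lower}.}
Choose a real Schwartz function $h$ with $\hat h$ compactly supported and
$\int h\Delta\varphi\ne0$. Put $h^R=h(\cdot/R)$. By \eqref{cov},
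$\|h^R\|_\HH^2\le CR^\beta$ for large $R$. Fix $\tau>0$. By \eqref{first},
\begin{multline*}
\big|\E[M^{\Phi(G+\tau h^R)}(Rx)]-m(\tau h(x))I\big|\\
\le C\tau\int\omega(y)\,|h(x+y/R)-h(x)|\,dy\longrightarrow0 .
\end{multline*}
Since $Y_R=\int M(Rx):\nabla^2\varphi(x)\,dx$, we obtain
\[
\E\big[Y_R(G+\tau h^R)-Y_R(G)\big]\longrightarrow
\int\big(m(\tau h)-m(0)\big)\Delta\varphi\,dx .
\]
By \eqref{dir}, the left-hand side equals
$\tau\E\langle DY_R,h^R\rangle_\HH+O(\tau^2)$, uniformly in $R$. Dividing by
$\tau$ and letting $\tau\to0$, we conclude that
\[
\Cov\big(Y_R,W(h^R)\big)=\E\langle DY_R,h^R\rangle_\HH
\longrightarrow m'(0)\int h\Delta\varphi\ne0 .
\]
The Cauchy--Schwarz inequality gives
$\Var Y_R\ge c\|h^R\|_\HH^{-2}\ge cR^{-\beta}$.\qed

\section{Appendix: Proofs of Lemma \ref{lem:response} and Proposition \ref{prop:exist}}

Put $d\mathfrak m=(1+|\gamma(s)|)\,ds$. All our uses of Gronwall's lemma are with
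respect to this finite measure. If a force $F$ is bounded in $W^{2,\infty}$, its
characteristic flow has bounded first and second derivatives. A characteristic
whose velocity is bounded at one time travels a bounded distance during $[0,T]$.

\subsection{Proof of Lemma \ref{lem:response}}

\noindent{\it Step 1: first differences.}
Let $(f,F)$ and $(f',F')$ be regular solutions for $\theta$ and $\theta+\eta$. We
mark their differences with a tilde. Fix $\varsigma>0$ and put
$w=\omega*|\eta|+\varsigma$. By \eqref{weight},
\begin{equation}\label{w}
w(x+y)\le(1+|y|)^{d+\kappa}w(x),\qquad (|K|+\omega)*w\le Cw,
\end{equation}
with $C$ independent of $\eta$ and $\varsigma$. The function
\[
y(t)=\sup_x\frac{|\tilde F|+|\nabla\tilde F|}{w}(t,x)
\]
is bounded because $\varsigma>0$. The difference $\tilde f$ solves
\[
(\partial_t+v\cdot\nabla_x+\gamma F\cdot\nabla_v)\tilde f
=-\gamma\,\tilde F\cdot\nabla_vf' ,
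\]
and $|\tilde f|+|\nabla_{x,v}\tilde f|\le Cw$ at time $0$. Integrate along the
characteristics of $F$. The function $\nabla_vf'$ is bounded and Lipschitz, the
velocity supports are bounded, and by \eqref{w} the weight changes by a bounded
factor along the characteristics that meet these supports. Hence
\begin{equation}\label{ftilde}
\big(|\tilde f|+|\nabla_{x,v}\tilde f|\big)(t,x,v)\le
Cw(x)\Big(1+\int_0^ty\,d\mathfrak m\Big).
\end{equation}
The same bound holds for $\tilde\rho$, $\nabla\tilde\rho$ and $\tilde\Pi$. Since
$|\tilde S|\le|\tilde\Pi|+C|\gamma||\tilde F|$, it also holds for $\tilde M$.

Now subtract the two copies of \eqref{force}. To estimate $\nabla\tilde F$, let
the derivative fall on $\tilde\rho$ in the first term and on the kernels in the
other two. By \eqref{w},
\[
y(t)\le C+C\int_0^ty\,d\mathfrak m ,
\]
so $y\le C$. Letting $\varsigma\to0$, we get
\begin{equation}\label{all}
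|\tilde F|+|\tilde f|+|\nabla_{x,v}\tilde f|+|\tilde M|\le C\,\omega*|\eta| .
\end{equation}
With $\eta=0$ this is uniqueness. Under (H) the constant is uniform over $\BB$,
which gives \eqref{first}.

\medskip\noindent{\it Step 2: second differences.}
For a quantity $q$ evaluated at $\theta$, let $q^\pm$ be its values at
$\theta\pm\eta$, and put $\Box q=q^++q^--2q$. Then
\[
\Box(qr)=q\,\Box r+r\,\Box q+\sum_\pm(q^\pm-q)(r^\pm-r).
\]
This time take $w=\omega*\eta^2+\varsigma$. It satisfies \eqref{w}, and
$(\omega*|\eta|)^2\le Cw$ by the Cauchy--Schwarz inequality. So \eqref{all} gives
\begin{gather*}
\big|(\partial_t+v\cdot\nabla_x+\gamma F\cdot\nabla_v)\Box f\big|
\le C|\gamma|\,(|\Box F|+w),\\
|\Box S|\le|\Box\Pi|+C|\gamma|\,(|\Box F|+w).
\end{gather*}
The data and $F^{\rm lin}$ are affine in $\theta$, so $\Box f(0)=0$ and
$\Box F^{\rm lin}=0$. Put $y(t)=\sup_x|\Box F|/w$. As in Step 1,
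\[
|\Box f|+|\Box\rho|+|\Box M|\le Cw\Big(1+\int_0^ty\,d\mathfrak m\Big).
\]
By \eqref{force} and Gronwall's lemma, $y\le C$. Letting $\varsigma\to0$ proves
\eqref{second}.\qed

\subsection{Proof of Proposition \ref{prop:exist}}

Write $\|\cdot\|_k$ for the $W^{k,\infty}$ norm. All the constants below are
uniform in $\theta\in\BB$. Let $F\in C([0,T];L^\infty)$ be bounded in
$W^{2,\infty}$. Solve the linear Vlasov equation with force $F$ and data
\eqref{data}, form $\rho$, $S$ and $M$, and let $\TT F$ be the right-hand side of
\eqref{force}. On any set of forces that is bounded in $W^{2,\infty}$,
integration along characteristics gives
\begin{equation}\label{contr}
\|\TT F(t)-\TT F'(t)\|_0\le C\int_0^t\|F-F'\|_0\,d\mathfrak m .
\end{equation}
If such a set is nonempty, closed in $C([0,T];L^\infty)$ and invariant under
$\TT$, then some iterate of $\TT$ is a contraction on it. So $\TT$ has a fixed
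point there.

\medskip\noindent{\it Step 1: a fixed point solves \eqref{VP}.}
A fixed point $F$ is curl-free and has mean zero. Put
\[
r=\Div F+\rho-1,\qquad z=\rho-1+\Div F^{\rm lin}-\partial_i\partial_jM_{ij}.
\]
By \eqref{divs}, $r=e^\Delta z$. Repeating the computation in Lemma
\ref{lem:identity} with $\rho=1-\Div F+r$, we find
\[
\partial_t^2z=\gamma\big(z-r-\Div(rF)\big),\qquad z(0)=\partial_tz(0)=0 .
\]
Hence $\partial_t^2r=\gamma\big(r-e^\Delta r-e^\Delta\Div(rF)\big)$, with zero
initial data. The expression in parentheses is a bounded linear function of
$r\in L^\infty$. So $r=0$.

\medskip\noindent{\it Step 2: case {\rm(a)}.}
Suppose that $\|F(t)\|_2\le L$ for all $t$, and that
$(1+L)\mathfrak m([0,T])\le1$. Then the derivatives of the flow, $\|f(t)\|_2$ and
the velocity support are bounded independently of $L$. Hence
\[
\|\TT F(t)\|_2\le C_0+C_0(1+L^2)\,\mathfrak m([0,T]).
\]
With $L=2C_0$, this set of forces is invariant when $\mathfrak m([0,T])$ is small.

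\medskip\noindent{\it Step 3: case {\rm(b)}.}
Let $(f^0,F^0)$ be the solution issued from $f_*$, and suppose that
$\|F(t)-F^0(t)\|_2\le1$ for all $t$. The difference $f-f^0$ is transported by the
flow of $F$, with source $-\gamma(F-F^0)\cdot\nabla_vf^0$. Since $f^0$ is bounded
in $W^{3,\infty}$, we can estimate two derivatives. Together with \eqref{force}
for $F^0$, this gives
\[
\|\TT F(t)-F^0(t)\|_2\le C_1\varepsilon+C_1\int_0^t\|F-F^0\|_2\,d\mathfrak m .
\]
So the set of forces with
$\|F(t)-F^0(t)\|_2\le C_1\varepsilon e^{C_1\mathfrak m([0,t])}$ is invariant,
provided $C_1\varepsilon e^{C_1\mathfrak m([0,T])}\le1$.

\medskip\noindent{\it Step 4: case {\rm(c)}.}
For $d=1$ we use a different map. Let $\bar\jmath$ be the mean of
$\int vf_*\,dv$, and put
\[
\TT F(t)=F^{\rm lin}(0)+\int_0^t\big(j(s)-\bar\jmath\big)\,ds .
\]
It satisfies \eqref{contr}, and $\partial_x\TT F=1-\rho$. The integral
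$\int_0^tj(s,x)\,ds$ is the net mass that has crossed $x$. It is bounded by a
constant times the largest displacement of a particle, so
\[
\|\TT F(t)\|_0\le C_2+C_2\int_0^t\|F\|_0\,d\mathfrak m .
\]
Thus $\TT$ preserves the bound $\|F(t)\|_0\le C_2e^{C_2\mathfrak m([0,t])}$. This
bound controls the velocity support, and hence $\rho$, so it implies
$\|\partial_x\TT F\|_0\le C_3$. If also $\|\partial_xF\|_0\le C_3$, then the flow
is uniformly Lipschitz and $\|\partial_x^2\TT F\|_0=\|\partial_x\rho\|_0\le C_4$.
These three bounds define an invariant set.

The fixed point satisfies $\partial_xF=1-\rho$ and
$\partial_t^2F=\partial_tj=\gamma F-\partial_xS$. Therefore
$F=F^{\rm lin}-\partial_xM$, which has mean zero.\qed

\end{document}
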